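\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Stationarity Improves the Bohr--Jessen Discrepancy Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Fix $1/2<\sigma<1$ and let $t$ be uniform in $[T,2T]$. We prove that the law of $\log\zeta(\sigma+it)$ agrees with its random Euler product model, on every axis-parallel rectangle, up to $O((\log T)^{-3\sigma/2})$. The previous bound, $O((\log T)^{-\sigma})$, was obtained in 2014 by Lamzouri, Lester and Radziwi\l\l, who regarded it as the limit of their method.

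The same tools double the exponent in the error term for the number of solutions of $\zeta(s)=a$ in a vertical strip. They also multiply by eleven the exponent in the effective form of Voronin's universality theorem. All results are unconditional.

The main ingredient is a smoothing inequality for curves. Fourier information up to frequency $U$ normally determines a distribution function to within $1/U$. For the position of a point moving along a nondegenerate smooth curve, we show that it does so to within $U^{-3/2}$, and that this exponent is sharp.
\end{abstract}

\section{Introduction}

We study how fast the values of the Riemann zeta function on a vertical line approach their limiting distribution. Let $X(p)$, for $p$ prime, be independent and uniform on the unit circle. The \emph{random Euler product}
\[
\zeta(s,X)=\prod_p\bigl(1-X(p)p^{-s}\bigr)^{-1}
\]
converges almost surely for $\Re s>1/2$. By a theorem of Bohr and Jessen \cite{BJ}, $\log\zeta(\sigma+it)$ converges in distribution to $\log\zeta(\sigma,X)$ for each $\sigma>1/2$. The same model governs the solutions of $\zeta(s)=a$ \cite{BoJ} and the universality of $\zeta$ \cite{Vor,LLR2}.

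Write $\Pr_T$ and $\E_T$ for probability and expectation when $t$ is uniform in $[T,2T]$. The rate of convergence is measured by the \emph{discrepancy}
\[
D_\sigma(T)=\sup_{\mathcal R}\bigl|\Pr_T[\log\zeta(\sigma+it)\in\mathcal R]-\Pr[\log\zeta(\sigma,X)\in\mathcal R]\bigr|,
\]
where $\mathcal R$ ranges over axis-parallel rectangles in $\C$.

\smallskip
\noindent\textbf{Our Results.} Lamzouri, Lester and Radziwi\l\l\ \cite{LLR1} proved that $D_\sigma(T)\ll(\log T)^{-\sigma}$ by comparing characteristic functions up to frequencies of order $(\log T)^\sigma$. That range is tied to the range of their large deviation estimates, which they did not expect to extend significantly. They concluded that the bound seems optimal for their method, and left the size of $D_\sigma(T)$ open. We show that the exponent $\sigma$ can be improved, and that no larger range of frequencies is needed.

\begin{theorem}\label{thm:main}
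For fixed $1/2<\sigma<1$ we have $D_\sigma(T)\ll(\log T)^{-3\sigma/2}$.
\end{theorem}

Our second result concerns \emph{$a$-points}, the solutions of $\zeta(s)=a$. Let $N_a(\sigma_1,\sigma_2;T)$ count, with multiplicity, those with $\sigma_1<\Re s<\sigma_2$ and $T\le\Im s\le2T$. Put $f_a(\sigma)=\E\log|\zeta(\sigma,X)-a|$.

\begin{theorem}\label{thm:apoints}
For fixed $a\ne0$ and $1/2<\sigma_1<\sigma_2<1$,
\[
N_a(\sigma_1,\sigma_2;T)=\frac{f_a'(\sigma_2)-f_a'(\sigma_1)}{2\pi}\,T+O\Bigl(\frac{T}{(\log T)^{\sigma_1}}\Bigr).
\]
\end{theorem}

The main term is due to Borchsenius and Jessen \cite{BoJ}. The error term in \cite{LLR1} is $O(T(\log T)^{-\sigma_1/2}\log\log T)$. Our last result is a rate in the universality theorem, for which \cite{LLR2} gives the error term $(\log T)^{-(3/4-r)/11+o(1)}$.

\begin{theorem}\label{thm:univ}
Fix $0<r<1/4$, a continuous function $f$ on $|z|\le r$, and a compactly supported Lipschitz function $\omega:\R\to\R$. Then
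\[
\E_T\,\omega\Bigl(\max_{|z|\le r}|\zeta(\tfrac34+it+z)-f(z)|\Bigr)
=\E\,\omega\Bigl(\max_{|z|\le r}|\zeta(\tfrac34+z,X)-f(z)|\Bigr)
+O\Bigl(\frac{(\log\log T)^{3/2}}{(\log T)^{3/4-r}}\Bigr).
\]
\end{theorem}

We do not determine the true order of $D_\sigma(T)$. The lower bound in \cite{LLR1} is $\Omega(T^{1-2\sigma-\eps})$, so a wide gap remains.

\smallskip
\noindent\textbf{Motivation and Related Work.} Before \cite{LLR1}, the best exponent was $(4\sigma-2)/(21+8\sigma)-\eps$, due to Harman and Matsumoto \cite{HM}. The exponent $\sigma$ has since reappeared for Hecke $L$-functions \cite{GL} and for automorphic families \cite{Mine}. There are also discrepancy bounds near the critical line \cite{Lee} and for general shifts \cite{Nakai}. A recent preprint on quadratic Dirichlet $L$-functions \cite{Quad} refines the scale by a power of the iterated logarithm. We know of no earlier improvement in the power of $\log T$.

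Several of our tools are borrowed. The moment estimates for Dirichlet polynomials, the moment bound for $\log|\zeta-a|$, and the passage from its mean to $a$-points follow \cite{LLR1}. To compare band-limited tests we use Taylor's theorem as in \cite{KNW,DKN}, and Theorem~\ref{thm:univ} uses the multivariate mollifier of Diakonikolas, Kane and Nelson \cite{DKN}. Integration by parts away from critical points is classical. Adding a total derivative to make a test function smoother also occurs in volume computation \cite{TLH}. The new step is the use of these last two devices, in Section~\ref{sec:curves}, to see below the resolution of the characteristic function.

\section{Notation}\label{sec:notation}

Fix a compact interval $\Sigma=[\sigma_-,\sigma_+]\subset(1/2,1)$. Throughout, $\sigma\in\Sigma$ and $T$ is large. Constants may depend on $\Sigma$ and on the fixed data $a,r,f,\omega$, but not on $\sigma$ or $T$. The letter $c$ denotes a positive constant that may change between occurrences. We set
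\[
U=(\log T)^\sigma,\qquad \eta=U^{-1/2},\qquad Y=(\log T)^A,
\]
where $A=A(\Sigma)\ge2$ is given by Lemma~\ref{lem:trunc}.

Let $\alpha_n=1/j$ if $n=p^j$ is a prime power, and $\alpha_n=0$ otherwise. Extend $X$ completely multiplicatively, and put
\[
R(s)=\sum_{n\le Y}\frac{\alpha_n}{n^{s}},\qquad R(s,X)=\sum_{n\le Y}\frac{\alpha_nX(n)}{n^{s}},\qquad \log\zeta(s,X)=\sum_{n}\frac{\alpha_nX(n)}{n^{s}}.
\]
As usual, $\log\zeta(s)$ is defined by horizontal continuation from the right. We identify $\C$ with $\R^2$, and $|\cdot|$ is the Euclidean norm.

A function $\varphi:\R^d\to\R$ has \emph{bandwidth $B$} if it is Lipschitz and its distributional Fourier transform (with kernel $e^{-i\langle\xi,x\rangle}$) is supported in $|\xi|\le B$. Such a function is smooth. Bernstein's inequality, applied to its first derivatives, gives
\begin{equation}\label{eq:bernstein}
\|\partial_{v_1}\cdots\partial_{v_j}\varphi\|_\infty\le B^{j-1}\Lip(\varphi)\qquad(j\ge1,\ |v_i|=1).
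\end{equation}
For a kernel $K$ on $\R^d$ we write $K_U(x)=U^dK(Ux)$.

\section{Overview of our proof of Theorem~\ref{thm:main}}

The proof has two parts. We bound the discrepancy of a class of plane curves, which we call \emph{regular}. We then show that $\log\zeta(\sigma+it)$ is very close to a regular curve for almost all $t\in[T,2T]$. The gain in the exponent comes from the first part.

\subsection{Band-limited tests}

The numbers $p^{-it}$, $p\le Y$, have nearly the same joint moments as the $X(p)$ up to order about $\log T/\log\log T$. This suffices to compare test functions of bandwidth of order $U$. A step function is the sum of such a function and a remainder $\psi$, which is concentrated within about $1/U$ of the jump. Bounding the mean of $\psi$ by the mean of $|\psi|$ costs $1/U$. Beurling--Selberg majorants incur the same cost, and for a general probability measure it cannot be avoided.

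\subsection{Our Approach}

Our measure is traced out by a smooth curve. Let $F(t)$ be one of its coordinates and let the jump be at $x$. The remainder $\psi$ is odd, so its contributions before and after a transversal crossing of the level $x$ nearly cancel. To make this precise, let $\Psi$ be the primitive of $\psi$. It has size $1/U$ and is concentrated on the same short interval. Where $F'\ne0$,
\[
\psi(F-x)=\frac{d}{dt}\frac{\Psi(F-x)}{F'}+\frac{\Psi(F-x)F''}{F'^2}.
\]
The uniform measure on $[T,2T]$ is almost stationary, so the derivative of a bounded function has negligible mean. We use the identity where $|F'|\ge\eta$, and the last term then contributes $U^{-2}\eta^{-1}$. The times with $|F-x|\le1/U$ and $|F'|<\eta$ contribute $\eta/U$. Both are $U^{-3/2}$.

These estimates require only \emph{upper bounds} for the joint distribution of $(F,F',F'')$, at scales no finer than $1/U$. Band-limited tests supply such bounds.

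\smallskip
\noindent\textbf{Organization.} Section~\ref{sec:band} treats band-limited tests, and Section~\ref{sec:curves} treats regular curves. Theorem~\ref{thm:main} is proved in Section~\ref{sec:reduction}, and Theorems~\ref{thm:apoints} and~\ref{thm:univ} in Sections~\ref{sec:apoints} and~\ref{sec:univ}. Appendix~\ref{app:facts} has the facts we need about $\zeta$. Appendix~\ref{app:sharp} shows that our inequality for curves is sharp.

\section{Band-limited tests of Dirichlet polynomials}\label{sec:band}

Let $b_n\in\C^d$ be indexed by the prime powers $n\le Y$, with $|b_n|\le3n^{-\sigma}$. Define vectors in $\R^d$ by
\[
V(t)=\Re\sum_n b_nn^{-it},\qquad V(X)=\Re\sum_n b_nX(n).
\]
No constant in this section depends on $d$.

\begin{theorem}\label{thm:band}
There is a constant $c_0\in(0,1]$ such that every $\varphi$ of bandwidth $c_0U$ satisfies
\[
\E_T\varphi(V(t))-\E\varphi(V(X))\ll\Lip(\varphi)\exp(-c\log T/\log\log T).
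\]
\end{theorem}

The proof rests on two moment estimates.

\begin{lemma}\label{lem:match}
If $M$ is a real $j$-linear form on $\R^d$ of norm at most $1$, then
\[
\E_TM(V(t),\dots,V(t))-\E M(V(X),\dots,V(X))\ll(5Y^2)^j/T.
\]
\end{lemma}
\begin{proof}
Substitute $V(t)=\frac12\sum(b_nn^{-it}+\overline{b_n}n^{it})$ and expand. The complexification of $M$ has norm at most $2^{j/2}$. We obtain a combination of terms $(m/n)^{it}$ with $m,n\le Y^j$, whose coefficients have absolute sum at most $(5Y)^j$. The corresponding model terms are $\overline{X(m)}X(n)$. If $m=n$, both means equal $1$. Otherwise the model mean is $0$, and $\E_T(m/n)^{it}\ll1/(T|\log(m/n)|)\ll Y^j/T$.
\end{proof}

\begin{lemma}\label{lem:moment}
For integers $k\ge2$ we have $(\E|V(X)|^{2k})^{1/2k}\ll k(k\log k)^{-\sigma}$.
\end{lemma}
\begin{proof}
Independent symmetric random vectors $Z_p$ with $|Z_p|\le a_p$ satisfy
\begin{equation}\label{eq:khin}
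\Bigl(\E\Bigl|\sum_p Z_p\Bigr|^{2k}\Bigr)^{1/2k}\le\Bigl(2k\sum_p a_p^2\Bigr)^{1/2}.
\end{equation}
To see this, insert random signs, condition on the $Z_p$, apply Khintchine's inequality in each coordinate, and add the squares by Minkowski's inequality in $L^k$.

Put $z=k\log k$. Proper prime powers contribute $O(1)$ to $V(X)$. We bound the primes $p\le z$ trivially and the others by \eqref{eq:khin}. The norm in question is therefore
\[
\ll1+\sum_{p\le z}p^{-\sigma}+\Bigl(k\sum_{p>z}p^{-2\sigma}\Bigr)^{1/2}\ll k^{1-\sigma}(\log k)^{-\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Assume $\Lip(\varphi)=1$. Let $k=\lfloor\log T/(20\log Y)\rfloor$, so that $k\log k\asymp\log T$. Let $P$ be the Taylor polynomial of $\varphi$ at $0$ of degree $2k-1$. By \eqref{eq:bernstein},
\[
|\varphi(x)-P(x)|\le P^*(x):=(c_0U|x|)^{2k}/(2k)!.
\]
For $j\ge1$, the part of degree $j$ of $P$ or $P^*$ comes from a $j$-linear form of norm at most $U^j$. By Lemma~\ref{lem:match}, each of these two polynomials has the same mean at $V(t)$ and at $V(X)$, up to
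\[
O\bigl((5UY^2)^{2k}/T\bigr)=O(Y^{8k}/T)=O(T^{-3/5}).
\]
Lemma~\ref{lem:moment} gives $(\E|V(X)|^{2k})^{1/2k}\le Ck/U$ for a constant $C$. Hence $\E P^*(V(X))\le(Cc_0k)^{2k}/(2k)!\le e^{-k}$ when $c_0$ is small enough.
\end{proof}

\section{A smoothing inequality for regular curves}\label{sec:curves}

In this section $U\ge2$ is arbitrary, $\eta=U^{-1/2}$, and $c_0\in(0,1]$ is fixed. Let $\gamma=(\gamma_1,\gamma_2)$ be a $C^2$ plane curve, possibly random, defined on a fixed interval of length at least $U^3$. Choose $t$ uniformly from the interval, independently of $\gamma$, and put $J=(\gamma,\gamma',\gamma'')(t)\in\R^6$. We usually omit $t$. For $z=(w,v,y)\in(\R^2)^3$ define the cell
\[
Q(z)=\{(w',v',y'):|w'-w|\le1/U,\ |v'-v|\le\eta,\ |y'-y|\le1\}.
\]

\begin{definition}
The curve $\gamma$ is \emph{$U$-regular with model $m$}, where $m$ is a $C^2$ probability density on $\R^2$, if the following hold.
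\begin{itemize}
\item[(R1)] $m$ and its derivatives of order at most $2$ are $O((1+|w|)^{-4})$.
\item[(R2)] $\E\varphi(\gamma)-\int\varphi m\ll U^{-3}\Lip(\varphi)$ for all $\varphi$ of bandwidth $c_0U$.
\item[(R3)] $\Pr[J\in Q(z)]\ll U^{-3}(1+|z|)^{-20}$ for all $z$.
\end{itemize}
\end{definition}

For the rest of the section $\gamma$ is such a curve. Implied constants depend only on $c_0$ and on those in (R1)--(R3).

\begin{theorem}\label{thm:curve}
For every axis-parallel rectangle $\mathcal R$,
\[
\Pr[\gamma\in\mathcal R]=\int_{\mathcal R}m+O(U^{-3/2}).
\]
\end{theorem}

We first put (R3) in a convenient form.

\begin{lemma}\label{lem:compare}
Suppose that $0\le G(z')\le G^*(z)$ whenever $z'\in Q(z)$. Then
\[
\E G(J)\ll\int_{\R^6}G^*(z)(1+|z|)^{-20}\,dz.
\]
\end{lemma}
\begin{proof}
Each cell has volume $\pi^3U^{-3}$, and $J\in Q(z)$ if and only if $z\in Q(J)$. Thus $G(J)\le\pi^{-3}U^3\int G^*(z)\mathbf 1[J\in Q(z)]\,dz$. Take expectations and use (R3).
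\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
By inclusion--exclusion and monotone limits, it suffices to treat a quadrant $(-\infty,x_1]\times(-\infty,x_2]$. Let $\nu(x)=(1+U|x|)^{-2}$. In this proof a subscript $i\in\{1,2\}$ on $\nu,H,u,\psi,\Psi$ means evaluation at $\gamma_i-x_i$.

The functions $\nu(w_i-x_i)$, $(v_1^2+\eta^2)^{-1}$, $1+|v|$ and $1+|y|$ vary by a bounded factor on each cell. Also $\int\nu=2/U$ and $\int(v_1^2+\eta^2)^{-1}dv_1=\pi/\eta$. Lemma~\ref{lem:compare} therefore gives
\begin{equation}\label{eq:two}
\E\bigl[\nu_1\nu_2(1+|\gamma'|)\bigr]\ll\frac1{U^2},\qquad
\E\Bigl[\frac{\nu_1(1+|\gamma''|)}{\gamma_1'^2+\eta^2}\Bigr]\ll\frac1{U\eta}.
\end{equation}

Fix an even real Schwartz function $\kappa$ of integral $1$ whose Fourier transform is supported in $[-c_0/2,c_0/2]$. Put
\[
H=\mathbf 1_{(-\infty,0]},\qquad u=H*\kappa_U,\qquad\psi=H-u,\qquad\Psi(x)=\int_{-\infty}^x\psi.
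\]
The function $\psi$ is odd away from $0$ and decays rapidly in $Ux$. In particular $\int\psi=0$, and
\[
|u|\ll1,\qquad|u'|\ll U\nu,\qquad|\psi|\ll\nu,\qquad|\Psi|\ll\nu/U.
\]
We estimate the four terms of
\[
H_1H_2=u_1u_2+\psi_1\psi_2+\psi_1u_2+u_1\psi_2.
\]

\smallskip
\noindent\textbf{The term $u_1u_2$.} As a function of $\gamma$, this has bandwidth $c_0U$ and Lipschitz constant $O(U)$. By (R2), its mean is within $O(U^{-2})$ of the integral of $m*(\kappa_U\otimes\kappa_U)$ over the quadrant. Since $\kappa$ is even, Taylor's theorem and (R1) give $\|m*(\kappa_U\otimes\kappa_U)-m\|_1\ll U^{-2}$. This produces the main term.

\smallskip
\noindent\textbf{The term $\psi_1\psi_2$.} Its mean is $O(U^{-2})$ by \eqref{eq:two}.

\smallskip
\noindent\textbf{The mixed terms.} By symmetry we consider only $\psi_1u_2$. Let $g(v)=v/(v^2+\eta^2)$ for $v\in\R$. Then
\[
1=vg(v)+\frac{\eta^2}{v^2+\eta^2},\qquad|g(v)|\le\frac1\eta,\qquad|g'(v)|\le\frac1{v^2+\eta^2}.
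\]
The second bound in \eqref{eq:two} shows that
\begin{equation}\label{eq:slow}
\E[\psi_1u_2]=\E[\psi_1\gamma_1'\,u_2\,g(\gamma_1')]+O(\eta/U).
\end{equation}
The function $\Psi_1u_2g(\gamma_1')$ is absolutely continuous in $t$, and almost everywhere
\[
\frac d{dt}\bigl(\Psi_1u_2g(\gamma_1')\bigr)
=\psi_1\gamma_1'\,u_2\,g(\gamma_1')+\Psi_1\,u'(\gamma_2-x_2)\gamma_2'\,g(\gamma_1')+\Psi_1u_2\,g'(\gamma_1')\gamma_1''.
\]
The corner of $\Psi$ at $0$ causes no difficulty: both $\gamma_1'$ and $\frac d{dt}\Psi_1$ vanish almost everywhere on $\{\gamma_1=x_1\}$.

The mean of the left side is a boundary term of size $O(U^{-1}\eta^{-1}U^{-3})$. The last two terms on the right are bounded by constant multiples of
\[
\frac{\nu_1\nu_2|\gamma'|}{\eta}\qquad\text{and}\qquad\frac{\nu_1|\gamma''|}{U(\gamma_1'^2+\eta^2)}.
\]
By \eqref{eq:two}, each has mean $O(U^{-2}\eta^{-1})$. Returning to \eqref{eq:slow}, we find
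\[
\E[\psi_1u_2]\ll U^{-2}\eta^{-1}+\eta/U\ll U^{-3/2}.\qedhere
\]
\end{proof}

For $a$-points we also need to bound the probability of discs much smaller than $1/U$. A similar integration by parts does this.

\begin{lemma}\label{lem:ball}
Let $W\subset\R^2$ have its points at mutual distance at least $1$. For $0<\rho\le1/U$,
\[
\Pr[\operatorname{dist}(\gamma,W)\le\rho]\ll\rho/U+U^{-3}.
\]
\end{lemma}
\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. The function $\chi(x/\rho)-\rho U\chi(Ux)$ has integral zero. It therefore has a primitive $\Theta$ supported in $[-2/U,2/U]$, with $|\Theta|\ll\rho$.

Put $\Gamma=|\gamma'|^2+\eta^2$, so that $|(\gamma_1'/\Gamma)'|\le3|\gamma''|/\Gamma$. For $w\in W$, let $S_w$ be the indicator of $\max_i|\gamma_i-w_i|\le2/U$. Then
\begin{multline*}
\frac d{dt}\Bigl(\Theta(\gamma_1-w_1)\,\chi(U(\gamma_2-w_2))\,\frac{\gamma_1'}\Gamma\Bigr)\\
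=\chi\Bigl(\frac{\gamma_1-w_1}\rho\Bigr)\chi(U(\gamma_2-w_2))\frac{\gamma_1'^2}\Gamma
+O\Bigl(\rho US_w+\rho S_w\frac{|\gamma''|}\Gamma\Bigr).
\end{multline*}
By Lemma~\ref{lem:compare}, the means of $S_w$, of $S_w|\gamma''|/\Gamma$, and of $S_w\mathbf 1[|\gamma'|\le\eta]$ are at most a constant times $(1+|w|)^{-4}$ times
\[
U^{-2},\qquad U^{-2}\log U,\qquad U^{-3},
\]
respectively. Moreover $\sum_{w\in W}(1+|w|)^{-4}\ll1$.

Sum the identity over $w$ and take means. Only $O(1)$ points $w$ contribute at each endpoint, so the boundary terms total $O(\rho\eta^{-1}U^{-3})=O(U^{-3})$. Adding the same estimate with the coordinates exchanged gives
\[
\E\Bigl[\mathbf 1[\operatorname{dist}(\gamma,W)\le\rho]\,\frac{|\gamma'|^2}\Gamma\Bigr]\ll\rho/U+U^{-3}.
\]
If $|\gamma'|>\eta$, then $|\gamma'|^2/\Gamma\ge1/2$. The part of the event with $|\gamma'|\le\eta$ has probability $O(U^{-3})$ by the third mean above.
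\end{proof}

\section{Reduction to a regular curve}\label{sec:reduction}

We return to the parameters of Section~\ref{sec:notation}. Let $m_\sigma$ be the density of $\log\zeta(\sigma,X)$.

\begin{theorem}\label{thm:regular}
The curve $\gamma(t)=R(\sigma+it)$, $t\in[T,2T]$, is $U$-regular with model $m_\sigma$, uniformly for $\sigma\in\Sigma$. Here $c_0$ is the constant of Theorem~\ref{thm:band}.
\end{theorem}
\begin{proof}
The model for $J=(\gamma,\gamma',\gamma'')$ is
\begin{equation}\label{eq:jet}
J(X)=\sum_n\alpha_nn^{-\sigma}X(n)\,(1,\,-i\log n,\,-\log^2n)\in\C^3.
\end{equation}
Write $J_Y(X)$ for the sum over $n\le Y$. By Lemma~\ref{lem:trunc}, $\E|J(X)-J_Y(X)|\ll(\log T)^{-30}$. By Lemma~\ref{lem:density}, $J(X)$ has a Schwartz density. Its first marginal is $m_\sigma$, so (R1) holds.

The vector $V=(\gamma,\gamma'/\log Y,\gamma''/\log^2Y)\in\R^6$ has the form required in Section~\ref{sec:band}, with $|b_n|\le\sqrt6\,n^{-\sigma}$. Suppose that $\varphi(J)$, regarded as a function of $V$, has bandwidth $c_0U$. Then Theorem~\ref{thm:band} and the truncation bound give
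\begin{equation}\label{eq:transfer}
\E_T\varphi(J)-\E\varphi(J(X))\ll U^{-30}\Lip(\varphi).
\end{equation}
Functions of $\gamma$ alone yield (R2).

It remains to prove (R3). By \eqref{eq:khin}, $\E|J_Y(X)|^{24}\ll1$, the proper prime powers again contributing a bounded amount. Lemma~\ref{lem:match} with $j=24$ then gives $\E_T|J|^{24}\ll1$. For $|z|\ge U$, Markov's inequality shows that $\Pr_T[J\in Q(z)]\ll|z|^{-24}$, which is enough.

Now let $z=(w,v,y)$ with $|z|<U$. Fix a Schwartz function $\beta\ge0$ on $\R^6$, of bandwidth $c_0$, with $\beta\ge1$ on the ball of radius $2$. A multiple of the squared Fourier transform of a narrow even bump function will do. The test
\[
\varphi(w',v',y')=\beta\bigl(U(w'-w),\,\eta^{-1}(v'-v),\,y'-y\bigr)
\]
majorizes the indicator of $Q(z)$ and has Lipschitz constant $O(U)$. As a function of $V$ it has bandwidth $c_0\max(U,\eta^{-1}\log Y,\log^2Y)=c_0U$.

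The density of $J(X)$ at $z'$ is $\ll(1+|z'|)^{-20}\le(1+|z|)^{-20}(1+|z'-z|)^{20}$. A change of variables therefore gives $\E\varphi(J(X))\ll U^{-3}(1+|z|)^{-20}$. The error in \eqref{eq:transfer} is $O(U^{-29})$, which is absorbed because $|z|<U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:trunc}, $|\log\zeta(\sigma+it)-\gamma(t)|\le(\log T)^{-30}$ outside a set of probability $O(T^{-c})$. Enlarge and shrink $\mathcal R$ by this amount, and apply Theorems~\ref{thm:curve} and~\ref{thm:regular} to the two resulting rectangles. By (R1), their $m_\sigma$-measures are within $O((\log T)^{-30})$ of that of $\mathcal R$. Hence $D_\sigma(T)\ll U^{-3/2}$.
\end{proof}

\section{Counting $a$-points}\label{sec:apoints}

Fix $a\ne0$ and put $f_{a,T}(\sigma)=\E_T\log|\zeta(\sigma+it)-a|$. Theorem~\ref{thm:apoints} follows from the next estimate. The error term for it in \cite{LLR1} is $(\log T)^{-\sigma}(\log\log T)^2$.

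\begin{theorem}\label{thm:logmean}
Uniformly for $\sigma\in\Sigma$, we have $f_{a,T}(\sigma)=f_a(\sigma)+O((\log T)^{-2\sigma})$.
\end{theorem}
\begin{proof}
Let $h(w)=\log|e^w-a|$, let $W=\log a+2\pi i\mathbb Z$, and let $\delta(w)=\operatorname{dist}(w,W)$. Since $|e^w-a|\gg\min(1,\delta(w))$, we have
\[
|h(w)|\ll1+|w|+\log^+(1/\delta(w)),\qquad|\nabla h(w)|\ll1+1/\delta(w).
\]
Fix a radial Schwartz probability density $K$ on $\R^2$ of bandwidth $c_0$, and put $\varphi=h*K_U$. Then $\varphi$ has bandwidth $c_0U$. Splitting the convolutions at $\delta=1/U$ gives $\Lip(\varphi)\ll U$ and $|\varphi(w)|\ll\log U+|w|$.

Jensen's formula for $e^w-a$, averaged over radii, gives
\[
\varphi(w)-h(w)=\sum_{w'\in W}\lambda(U|w-w'|),\qquad\lambda(x)=\int K(z)\log^+\frac{|z|}x\,dz.
\]
Since $0\le\lambda(x)\ll\log^+(1/x)+(1+x)^{-10}$, it follows that
\begin{equation}\label{eq:jensen}
0\le\varphi(w)-h(w)\ll\log^+\frac1{U\delta(w)}+(1+U\delta(w))^{-4}.
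\end{equation}
The right side has integral $O(U^{-2})$ against $(1+|w|)^{-4}dw$. So (R2) and (R1), for the curve $\gamma$ of Theorem~\ref{thm:regular}, yield
\[
\E_T\varphi(\gamma)=\int\varphi\,m_\sigma+O(U^{-2})=f_a(\sigma)+O(U^{-2}).
\]

We now compare $\varphi(\gamma)$ with $\log|\zeta-a|$. Let $\mathcal B$ consist of the exceptional set of Lemma~\ref{lem:trunc} together with all $t$ such that $\delta(\gamma(t))\le U^{-2}$. Lemma~\ref{lem:ball} gives $\Pr_T[\mathcal B]\ll U^{-3}$. By H\"older's inequality, Lemma~\ref{lem:L4} and the bound $\E_T|\gamma|^4\ll1$,
\[
\E_T\Bigl[\bigl|\log|\zeta(\sigma+it)-a|-\varphi(\gamma)\bigr|\,\mathbf 1_{\mathcal B}\Bigr]\ll U^{-9/4}\log U\ll U^{-2}.
\]
Outside $\mathcal B$, the gradient bound gives $\log|\zeta(\sigma+it)-a|=h(\gamma)+O(U^{-2})$.

It remains to average \eqref{eq:jensen} at $w=\gamma$ over the complement of $\mathcal B$. The second term contributes $O(U^{-2})$ by Lemma~\ref{lem:compare}. By Lemma~\ref{lem:ball}, the first contributes at most
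\[
\int_{U^{-2}}^{U^{-1}}\Pr_T[\delta(\gamma)\le\rho]\,\frac{d\rho}\rho\ll U^{-2}+U^{-3}\log U.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apoints}]
Choose $\Sigma$ with $\sigma_1,\sigma_2$ in its interior. Let $n(u)$ count the $a$-points with real part greater than $u$ and imaginary part in $[T,2T]$. Fix $\sigma_*>1$ to the right of all $a$-points, and let $\Delta$ be the increment of $\arg(\zeta-a)$ from $\sigma_*+iT$ to $\sigma_*+2iT$. Littlewood's lemma, with the standard $O(\log T)$ bound for the change of argument on horizontal segments \cite[\S\S9.4, 9.9]{Tit}, gives
\[
2\pi\int_\sigma^{\sigma'}n(u)\,du=T\bigl(f_{a,T}(\sigma)-f_{a,T}(\sigma')\bigr)+(\sigma'-\sigma)\Delta+O(\log T)
\]
for $\sigma<\sigma'$ in $\Sigma$.

Take $\sigma\in\{\sigma_1,\sigma_2\}$ and $\eps=(\log T)^{-\sigma}$. Then $(\log T)^{-\sigma\pm\eps}\asymp\eps$. Borchsenius and Jessen \cite{BoJ} proved that $f_a$ is twice differentiable on $(1/2,1)$. With Theorem~\ref{thm:logmean}, this gives
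\[
f_{a,T}(\sigma\pm\eps)-f_{a,T}(\sigma)=\pm\eps f_a'(\sigma)+O(\eps^2).
\]
The averages of $2\pi n$ over $[\sigma-\eps,\sigma]$ and $[\sigma,\sigma+\eps]$ are thus both equal to $-Tf_a'(\sigma)+\Delta+O(\eps T)$. Since $n$ is monotone, the same formula holds for $2\pi n(\sigma)$ and for its left limit. Subtracting the formulas at $\sigma_1$ and $\sigma_2$ cancels $\Delta$ and proves the theorem.
\end{proof}

\section{A rate in the universality theorem}\label{sec:univ}

Here the dimension grows with $T$. We use the kernel constructed in \cite[Section 4]{DKN}: for every $d$ there is a probability density $K$ on $\R^d$ whose Fourier transform is supported in the ball of radius $2$ and which satisfies $\int|x|^2K(x)\,dx=O(d^2)$. Given a Lipschitz $G:\R^d\to\R$, the function $\varphi=G*K_{c_0U/2}$ has bandwidth $c_0U$. It also satisfies $\Lip(\varphi)\le\Lip(G)$ and $\|\varphi-G\|_\infty\ll\Lip(G)\,d/U$. Theorem~\ref{thm:band} therefore gives
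\begin{equation}\label{eq:lip}
\E_TG(V(t))-\E G(V(X))\ll\Lip(G)\,d/U.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Let $\sigma=3/4-r$ and $\Sigma=[3/4-r,3/4+r]$. Let $\|\cdot\|$ be the supremum norm on $|z|\le r$. The functional $F(g)=\omega(\|e^g-f\|)$ is bounded, and it is Lipschitz for this norm. Indeed, if $F(g)\ne0$ then $\|e^g\|\ll1$, so $\|e^g-e^{\tilde g}\|\ll\|g-\tilde g\|$ whenever $\|g-\tilde g\|\le1$. By Lemma~\ref{lem:trunc} we may thus replace $\log\zeta$ by $R$ on both sides.

Put $N=\lceil10\log Y\rceil$ and, for $0\le j<N$,
\[
V_j(t)=\sum_{n\le Y}\alpha_nn^{-3/4-it}\frac{(-r\log n)^j}{j!}.
\]
Expanding $n^{-z}$ gives $R(\frac34+it+z)=\sum_{j<N}V_j(t)(z/r)^j+O(Y^{-20})$ on the disc, and the same holds in the model.

Since $\sum_j(r\log n)^j/j!=n^r$, the vector $V=(V_j)\in\C^N=\R^{2N}$ has the form of Section~\ref{sec:band} with $|b_n|\le\sqrt2\,n^{-\sigma}$. By Cauchy--Schwarz, the function $G(V)=F(\sum_jV_j(z/r)^j)$ has Lipschitz constant $O(\sqrt N)$. Now \eqref{eq:lip} bounds the error by $O(N^{3/2}/U)$.
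\end{proof}

\appendix
\section{Useful facts about $\zeta$ and its model}\label{app:facts}

These facts are of a standard kind. We include proofs because we need them uniformly in $\sigma\in\Sigma$. Put $\sigma_0=(1/2+\sigma_-)/2$.

\begin{lemma}\label{lem:trunc}
Let $\Omega=\{s:\Re s\in\Sigma,\ |\Im s|\le1\}$. For $A=A(\Sigma)$ large enough, the following hold.
\begin{itemize}
\item[i.] Outside a set of $t$ of probability $O(T^{-c})$, we have $|\log\zeta(s+it)-R(s+it)|\le(\log T)^{-30}$ for all $s\in\Omega$.
\item[ii.] $\E\max_{s\in\Omega}\bigl|\frac{d^j}{ds^j}\bigl(\log\zeta(s,X)-R(s,X)\bigr)\bigr|\ll(\log T)^{-30}$ for $j=0,1,2$.
\end{itemize}
\end{lemma}
\begin{proof}
We use a lemma of Granville and Soundararajan, in the form given in \cite[Lemma 4.2]{LLR2}. Suppose that $|t|\ge Y+3$ and that $\zeta$ has no zero $z$ with $\Re z>\sigma_0$ and $|\Im z-t|\le Y+2$. Then, for $\sigma_0+2/\log Y<\sigma\le1$,
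\[
\log\zeta(\sigma+it)=R(\sigma+it)+O\bigl(Y^{\sigma_0-\sigma}\log^2Y\,\log|t|\bigr).
\]
Up to height $3T$ there are $O(T^{3/2-\sigma_0}\log^5T)$ zeros with real part above $\sigma_0$ \cite[Theorem 9.19(A)]{Tit}. Discarding all $t$ within $Y+3$ of their ordinates proves (i).

By orthogonality, $\E|\log\zeta(s,X)-R(s,X)|^2\ll Y^{1-2\sigma_0}$ for $\Re s\ge\sigma_0$. Cauchy's formula, on a contour around $\Omega$ in this half-plane, proves (ii).
\end{proof}

\begin{lemma}\label{lem:density}
The vector $J(X)$ in \eqref{eq:jet} has a Schwartz density on $\R^6$, with each seminorm bounded uniformly for $\sigma\in\Sigma$.
\end{lemma}
\begin{proof}
For $\xi=(\xi_0,\xi_1,\xi_2)\in\C^3$, put $q(x)=\overline{\xi_0}-i\overline{\xi_1}x-\overline{\xi_2}x^2$. The real inner product $\langle\xi,J(X)\rangle$ is the sum of the independent, centered variables
\[
Z_p=\Re\sum_{j\ge1}j^{-1}p^{-j\sigma}q(j\log p)X(p)^j.
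\]
They satisfy $|Z_p|\ll|\xi|p^{-\sigma}\log^2p$ and $\E Z_p^2\ge\frac12p^{-2\sigma}|q(\log p)|^2$.

Let $|\xi|$ be large and $\ell=2\log|\xi|$. Consider the intervals $[\ell+2j,\ell+2j+1]$ for $j=0,1,2$. For any choice of one point $x_j$ from each, Lagrange interpolation gives $|\xi|\ll\ell^2\max_j|q(x_j)|$. Hence $|q|\gg|\xi|/\ell^2$ throughout one of the three intervals.

That interval contains $\log p$ for $\gg|\xi|^2/\ell$ primes $p$. For these primes $|Z_p|\le1$, so $|\E e^{iZ_p}|\le\exp(-\E Z_p^2/3)$. Consequently
\[
\bigl|\E e^{i\langle\xi,J(X)\rangle}\bigr|\le\exp\bigl(-c|\xi|^{4-4\sigma}\ell^{-5}\bigr).
\]

Each moment of $J(X)$ is uniformly bounded by \eqref{eq:khin}, and hence so is each derivative of the characteristic function. Landau's interpolation inequality on unit balls now shows, by induction on the order, that every derivative decays rapidly. Fourier inversion completes the proof.
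\end{proof}

The next bound is a uniform version of a case of \cite[Proposition 2.5]{LLR1}.

\begin{lemma}\label{lem:L4}
Uniformly for $\sigma\in\Sigma$, we have $\E_T\bigl|\log|\zeta(\sigma+it)-a|\bigr|^4\ll1$.
\end{lemma}
\begin{proof}
Choose $\sigma_*\ge4$ with $|\zeta(\sigma_*+i\tau)-a|\gg1$ for all real $\tau$. This is possible also for $a=1$, since the term $2^{-s}$ then dominates. For $\tau\asymp T$, consider the disc with center $\sigma_*+i\tau$ and radius $\sigma_*-\sigma_0$. Let $M_\tau$ be $2$ plus the maximum of $|\zeta-a|$ on it. For a small constant $\eps_0$, all the segments $\{\sigma+it:|t-\tau|\le\eps_0\}$, $\sigma\in\Sigma$, lie in a concentric disc of fixed smaller radius.

By the Poisson--Jensen formula, $\log(M_\tau/|\zeta-a|)$ is the sum of a nonnegative harmonic function and the Green functions of the $a$-points in the disc. On any of our segments, each summand has $L^4$ norm at most a constant times its value at the center. For the harmonic part, and for poles near the boundary, this is Harnack's inequality. For the other poles, the norm is $O(1)$ and the central value is $\gg1$. Thus
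\[
\int_{\tau-\eps_0}^{\tau+\eps_0}\bigl|\log|\zeta(\sigma+it)-a|\bigr|^4dt\ll\log^4M_\tau\ll M_\tau^2.
\]
By subharmonicity, $M_\tau^2\ll1+\iint|\zeta|^2$, the integral being over a slightly larger disc that stays a fixed distance to the right of the critical line. Sum over $O(T)$ equally spaced $\tau$ whose segments cover $[T,2T]$, and apply the classical mean square bound for $\zeta$ \cite[\S7.2]{Tit}.
\end{proof}

\section{Why the argument stops at $3/2$}\label{app:sharp}

We show that Theorem~\ref{thm:curve} is sharp. A larger exponent in Theorem~\ref{thm:main} would therefore need information beyond (R1)--(R3).

Fix a smooth probability density $\mu$ supported in $[1,2]$ with $\mu(3/2)>0$, and let $U$ be large. Let $A_1$ take the values $j/U$, $j\in\mathbb Z$, with probabilities proportional to $\mu(j/U)$. Let $A_2$ have density $\mu$, and let $\theta_1,\theta_2$ be uniform angles. Take all four independent, and set $\gamma_i(t)=A_i\cos(t+\theta_i)$. Let $m$ be the density that $\gamma(t)$ would have if $A_1$ also had density $\mu$.

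The density $m$ is smooth and compactly supported, so (R1) holds. Poisson summation in $A_1$ gives (R2), because the nonzero multiples of $2\pi U$ lie far outside $[-U,U]$ and $\widehat\mu$ decays rapidly. Each pair $(\gamma_i,\gamma_i')$ can be coupled to within $O(1/U)$ of a vector of bounded density. The two pairs are independent and $J$ is bounded, so (R3) holds.

Let $x$ be a multiple of $1/U$ nearest to $3/2$, and let $\eps>0$ be a small constant. Consider
\[
\Pr[x-\eps/U<\gamma_1\le x]-\Pr[x<\gamma_1\le x+\eps/U].
\]
Given $A_1$, the density of $\gamma_1$ is $\pi^{-1}(A_1^2-y^2)^{-1/2}$ on $|y|<A_1$. Amplitudes below $x$ contribute nothing. The amplitude $x$ contributes $\gg\sqrt\eps\,U^{-3/2}$. The amplitude $x+j/U$, for $j\ge1$, contributes $O(\eps^2j^{-3/2}U^{-3/2})$. The difference is therefore $\gg U^{-3/2}$, whereas under $m$ it is $O(U^{-2})$. One of the two strips, cut off at $|w_2|\le2$, is a rectangle with discrepancy $\gg U^{-3/2}$.

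\end{document}
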